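\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\V}{\mathrm{V}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title{Valuative multiplier ideals by duality and compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Hu's two main theorems on quasi-plurisubharmonic
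functions on the valuation space of a regular excellent scheme over $\QQ$.
The approximation theorem, including the subadditivity on which it rests,
is obtained by dualizing a cup product on a log resolution and passing to
a limit. A valuation computing the norm is obtained as a maximum point of
a continuous function on a compact set, without any use of multiplier
ideals.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Demailly \cite{Dem}, the singularities of a
plurisubharmonic function are approximated by the multiplier ideals of its
multiples. The subadditivity theorem of Demailly, Ein and Lazarsfeld
\cite{DEL} makes this approximation monotone. Both facts have counterparts
for functions on spaces of valuations, developed in \cite{BFJ} and
\cite{JM}. Hu \cite{Hu} formulated a global version, for
quasi-plurisubharmonic (qpsh) functions on an arbitrary separated,
connected, regular, excellent scheme $X$ over $\QQ$. The aim of this paper
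is to give simpler proofs of the main theorems of \cite{Hu}, in the same
generality.

Here is the terminology in brief. Let $A$ be the log discrepancy. We
consider homogeneous functions $\varphi$ on the valuations $v$ with
$A(v)<\infty$, normed by $\|\varphi\|=\sup_v|\varphi(v)|/A(v)$. A nonzero
ideal $\fa$ gives the function $\log|\fa|(v)=-v(\fa)$, and the qpsh
functions are the limits of positive combinations of these. The multiplier
ideal $\cJ(\varphi)$ is the largest ideal $\fq$ satisfying
$\log|\fq|\le\varphi+\theta A$ for some $\theta<1$.

The first result is the approximation theorem
\cite[Theorems 1.1 and 4.24]{Hu}.

\begin{thm}[cf. Theorem \ref{thm:approx}]\label{thm:A}
A bounded homogeneous function $\varphi$ is qpsh if and only if some
decreasing sequence $c_k\log|\fb_k|$, with $c_k>0$, converges to it in
norm. In this case the ideals $\cJ(k\varphi)$ are nonzero and subadditive,
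and
\[
\varphi\le\tfrac1k\log|\cJ(k\varphi)|\le\varphi+\tfrac1kA .
\]
The middle term decreases when $k$ is replaced by a multiple of $k$.
\end{thm}

The proof in \cite{Hu} goes through graded sequences and their asymptotic
multiplier ideals, algebraic qpsh functions, suprema, and envelopes attached
to dual complexes. It quotes subadditivity from \cite[Theorem A.2]{JM},
which is proved by reduction to varieties. For varieties, \cite{DEL} uses a
product formula on $X\times X$ and the restriction theorem along the
diagonal.

We use none of these steps. On a log resolution $Y$, the multiplier ideal of
an ideal is dual to a complex $\mathbf R\Gamma(Y,\cO_Y(G))$, and
subadditivity is the dual of the identity $1\cdot1=1$ for the cup product
(Proposition \ref{prop:ideal}). This argument works directly on $X$. One
inequality then carries the result over to all qpsh functions (Lemma
\ref{lem:limit}); the rescaling in it is taken from \cite[Lemma 4.20]{Hu}.
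The closest earlier proof of subadditivity that we know is that of Iyengar,
Ma, Schwede and Walker \cite[Theorem 4.3]{IMSW}. They reduce to principal
ideals, in a ring essentially of finite type over a field, and use derived
pushforwards as maximal Cohen--Macaulay complexes. The dual description of a
single multiplier ideal is known; see for instance \cite[Section 2.3]{RS}.

The second result \cite[Theorem 1.2]{Hu} concerns the norm
$\|\varphi\|_\fq=\sup_v|\varphi(v)|/(A(v)+v(\fq))$, whose reciprocal is a
jumping number of $\varphi$.

\begin{thm}[cf. Theorem \ref{thm:norm}]\label{thm:B}
For every qpsh function $\varphi$ and every nonzero ideal $\fq$, the
supremum defining $\|\varphi\|_\fq$ is attained at a nontrivial valuation
$v$ with $A(v)<\infty$.
\end{thm}

The proof in \cite{Hu} follows Jonsson and Musta\c{t}\u{a}
\cite[Theorem 7.3]{JM}; see also \cite{JM2}. It uses a multiplier ideal to
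select a point $\xi$, localizes there, truncates $\varphi$ by a multiple of
$\log|\mathfrak m_\xi|$, and normalizes valuations by
$v(\mathfrak m_\xi)=1$. Blum's variant \cite{Blum}, for log canonical
thresholds of graded sequences, normalizes along a subscheme. We keep the
compactness argument of \cite[Proposition 5.9]{JM}, but drop the
normalization. The whole set $\{v\mid A(v)+v(\fq)\le1\}$, trivial valuation
included, is compact, and $\varphi$ is continuous on it by the very
definition of a qpsh function. A maximum point of $|\varphi|$ is the
valuation we want.

Apart from log resolutions and the construction of $A$, the proof of Theorem
\ref{thm:B} uses only Tychonoff's theorem. The proof of Theorem \ref{thm:A}
uses Grothendieck duality and Kawamata--Viehweg vanishing, both stated in
Section \ref{sec:ideal}. Vanishing also underlies the earlier proofs; for
schemes as general as ours it is due to Murayama \cite{Mur}. The two proofs
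are independent of each other, and no result of \cite{Hu} is assumed.

\section{Valuation spaces}

We fix a Noetherian scheme $X$ over $\QQ$ which is separated, connected,
regular and excellent, with function field $K$. We assume $\dim X>0$, since
otherwise $X$ carries no nontrivial valuation. Ideals are coherent ideal
sheaves. The material of this section is standard \cite{JM}.

\medskip
\noindent\textbf{Real valuations.}
Let $\Val_X$ be the set of valuations $v\colon K^*\to\RR$ having a centre on
$X$. It contains the trivial valuation $v=0$. We give it the topology
induced by the product $\RR^{K^*}$. For a nonzero ideal $\fa$, the number
$v(\fa)\ge0$ is the minimum of $v$ on the stalk of $\fa$ at the centre of
$v$.

\begin{lem}\label{lem:closed}
The set $\Val_X$ is closed in $\RR^{K^*}$, and $v\mapsto v(\fa)$ is
continuous on it.
\end{lem}

\begin{proof}
Cover $X$ by finitely many nonempty affine open sets $U$. Each $\Val_U$ is
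defined by the valuation axioms and the inequalities $v(f)\ge0$ for
$0\ne f\in\cO_X(U)$, so it is closed. On $\Val_U$ we have
$v(\fa)=\min_jv(f_j)$, where $f_1,\dots,f_r$ are nonzero generators of
$\fa(U)$. Both claims follow, as $\Val_X$ is the union of these finitely
many closed sets.
\end{proof}

\noindent\textbf{Tempered valuations.}
A \emph{log resolution} $(Y,D)$ consists of a projective birational morphism
$\pi\colon Y\to X$, with $Y$ regular, and a reduced simple normal crossing
divisor $D$ containing the support of $K_{Y/X}$. Here $K_{Y/X}$ is the
effective exceptional divisor defined by $\mathrm{Fitt}_0(\Omega_{Y/X})$. We
say that $(Y,D)$ \emph{resolves} $\fa$ if $\fa\cO_Y$ is the ideal of a
divisor supported on $D$. Any finite set of nonzero ideals can be resolved
simultaneously (\cite{Tem}, see \cite[Section 1.3]{JM}).

Properness gives $\Val_Y=\Val_X$. For a prime divisor $E$ on $Y$ put
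$v(E)=v(\cO_Y(-E))$, and extend this linearly to $\QQ$-divisors. The
\emph{log discrepancy} is
\begin{equation}\label{eq:A}
A(v)=\sup_{(Y,D)}v(K_{Y/X}+D)\in[0,\infty].
\end{equation}
It extends the usual one: $A(\ord_E)=1+\ord_E(K_{Y/X})$
\cite[Section 5]{JM}. A valuation is \emph{tempered} if $A(v)<\infty$. We
write $\V_X$ for the set of tempered valuations, and
$\V_X^*=\V_X\setminus\{0\}$.

\begin{lem}\label{lem:A}
The function $A$ is lower semicontinuous on $\Val_X$. For $f\in K^*$ and a
nonzero ideal $\fa$, there are constants $C_f,C_\fa>0$ such that
\[
|v(f)|\le C_fA(v)\quad\text{and}\quad v(\fa)\le C_\fa A(v)
\qquad\text{for all }v\in\Val_X.
\]
In particular, $A(v)>0$ for $v\ne0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:closed} applied to $Y$, \eqref{eq:A} is a supremum of
continuous functions. Choose $(Y,D)$ resolving the ideal of the support of
$\mathrm{div}_X(f)$. Then $-C_fD\le\mathrm{div}_Y(f)\le C_fD$ for some
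$C_f>0$, so $|v(f)|\le C_fv(D)\le C_fA(v)$. For the other bound, resolve
$\fa$.
\end{proof}

\section{Functions on valuation spaces}

We recall the definitions of \cite[Section 3]{Hu}. A function
$\varphi\colon\V_X\to\RR$ is \emph{homogeneous} if $\varphi(tv)=t\varphi(v)$
for $t>0$; then $\varphi(0)=0$. For a nonzero ideal $\fq$ we set
\[
\|\varphi\|_\fq=\sup_{v\in\V_X^*}\frac{|\varphi(v)|}{A(v)+v(\fq)},
\qquad \|\varphi\|=\|\varphi\|_{\cO_X},
\]
and we call $\varphi$ \emph{bounded} if $\|\varphi\|<\infty$. Limits of
functions are always taken in this norm. By Lemma \ref{lem:A}, the function
$\log|\fa|\colon v\mapsto-v(\fa)$ is bounded for every nonzero ideal $\fa$.

\begin{defn}
An \emph{ideal function} is a finite sum $\sum_jc_j\log|\fa_j|$ with
$c_j>0$. It is \emph{rational} if all $c_j$ are rational. A \emph{qpsh
function} is a limit of ideal functions.
\end{defn}

By perturbing the $c_j$, every qpsh function is a limit of rational ideal
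functions. By clearing denominators and multiplying the ideals, every
rational ideal function can be written as $\frac1n\log|\fa|$.

\section{Multiplier ideals}

\begin{defn}
Let $\varphi$ be bounded and homogeneous. A nonzero ideal $\fq$ is
\emph{admissible} for $\varphi$ if
\[
\log|\fq|\le\varphi+\theta A\qquad\text{for some }\theta<1.
\]
The \emph{multiplier ideal} $\cJ(\varphi)$ is the largest admissible ideal,
or $0$ if no ideal is admissible.
\end{defn}

This is \cite[Definition 4.1]{Hu}. It makes sense because $X$ is Noetherian
and $\log|\fq+\fq'|=\max\{\log|\fq|,\log|\fq'|\}$, so that a sum of two
admissible ideals is admissible.

\subsection{Ideal functions}\label{sec:ideal}

If $(Y,D)$ resolves $\fa$, then $\frac1n\log|\fa|(v)=-v(F)$, where the
$\QQ$-divisor $F$ is defined by $\fa\cO_Y=\cO_Y(-nF)$. Note that $-F$ is
$\pi$-nef. For such functions one recovers the classical multiplier ideal,
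as in \cite[Proposition 4.3]{Hu}.

\begin{lem}\label{lem:classical}
Let $(Y,D)$ be a log resolution, let $F\ge0$ be a $\QQ$-divisor supported on
$D$, and let $\varphi(v)=-v(F)$. Then
$\cJ(\varphi)=\pi_*\cO_Y(K_{Y/X}-\lfloor F\rfloor)\ne0$.
\end{lem}

\begin{proof}
Call the direct image $\fb$. It is a nonzero ideal of
$\pi_*\cO_Y(K_{Y/X})=\cO_X$. Choose $0<\theta<1$ with
$K_{Y/X}+F-\lfloor F\rfloor\le\theta(K_{Y/X}+D)$. Then
\[
v(F)-v(\fb)\le v(K_{Y/X}+F-\lfloor F\rfloor)\le\theta A(v)
\]
by \eqref{eq:A}, so $\fb$ is admissible. Conversely, if $\fq$ is admissible
and $E$ is a prime divisor on $Y$, then the integer
$\ord_E(\fq)+\ord_E(K_{Y/X})$ exceeds $\ord_E(F)-1$. Hence it is at least
$\ord_E\lfloor F\rfloor$, and $\fq\subseteq\fb$.
\end{proof}

We now state the two general theorems that we need. Suppose that
$X=\Spec R$ is local and that $(Y,D)$ is a log resolution. Write
$M^\vee=\mathbf R\mathrm{Hom}_R(M,R)$. For an integral divisor $G\ge0$ on
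$Y$, put
\[
C(G)=\mathbf R\Gamma(Y,\cO_Y(G)),\qquad
I(G)=\Gamma(Y,\cO_Y(K_{Y/X}-G))\subseteq R,
\]
and let $e_G\colon R\to C(G)$ be given by the section $1$.

\medskip
\noindent\textbf{Duality} \cite[III, Theorem 11.1]{Har}.
\emph{There is an isomorphism
\[
C(G)^\vee\simeq\mathbf R\Gamma(Y,\cO_Y(K_{Y/X}-G)),
\]
under which $H^0(e_G^\vee)$ is the inclusion $I(G)\subseteq R$.}

\medskip
This is Grothendieck duality for $\pi$, with the usual identification
$\pi^!\cO_X\simeq\cO_Y(K_{Y/X})$. We recall why that identification needs no
ground field. Embed $Y$ in $P=\mathbb P^N_R$. The embedding is regular, with
normal bundle $\mathcal N$ of rank $N$, so
$\pi^!\cO_X\simeq\det\Omega_{P/X}|_Y\otimes\det\mathcal N$
\cite[III, Sections 7 and 8]{Har}. The determinant of
$\mathcal N^*\to\Omega_{P/X}|_Y$ is a section of this line bundle, and its
divisor is $K_{Y/X}$ because the cokernel of the map is $\Omega_{Y/X}$. The
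trace $R=I(0)\to R$ is an isomorphism in codimension one, as $\pi$ is. So it
is multiplication by a unit, which we normalize to be $1$.

\medskip
\noindent\textbf{Vanishing} \cite[Theorem A(i)]{Mur}.
\emph{If $F$ is a $\QQ$-divisor supported on $D$ and $-F$ is $\pi$-nef, then
$H^i(Y,\cO_Y(K_{Y/X}-\lfloor F\rfloor))=0$ for $i>0$.}

\medskip
This is the relative Kawamata--Viehweg theorem, with boundary
$F-\lfloor F\rfloor$. The divisor $-F$ is $\pi$-big because $\pi$ is
birational, and the regular local ring $R$ is its own dualizing complex. For
varieties, the case we use is the local vanishing theorem
\cite[Section 9.4]{Laz}.

\begin{prop}\label{prop:ideal}
If $\varphi$ and $\psi$ are rational ideal functions, then
\begin{equation}\label{eq:main}
\cJ(\varphi+\psi)\subseteq\cJ(\varphi)\cdot\cJ(\psi)
\qquad\text{and}\qquad
\varphi\le\log|\cJ(\varphi)|.
\end{equation}
\end{prop}

\begin{proof}
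On a common log resolution, write $\varphi(v)=-v(F)$ and $\psi(v)=-v(F')$ as
above. Put $G=\lfloor F\rfloor$, $G'=\lfloor F'\rfloor$ and
$G''=\lfloor F+F'\rfloor$. By Lemma \ref{lem:classical}, the inclusion is a
statement about three direct images, which can be checked on stalks. So we
may assume that $X=\Spec R$ is local, and we must show that
$I(G'')\subseteq I(G)I(G')$.

Since $G+G'\le G''$ and $1\cdot1=1$, the map $e_{G''}$ factors through the
cup product:
\[
R\xrightarrow{\ e_G\otimes e_{G'}\ }
C(G)\otimes_R^{\mathbf L}C(G')\longrightarrow C(G'').
\]
These complexes are perfect, because $\pi$ is proper and $R$ is regular.
Hence dualizing commutes with the tensor product, and $e_{G''}^\vee$ factors
as
\[
C(G'')^\vee\longrightarrow C(G)^\vee\otimes_R^{\mathbf L}C(G')^\vee
\xrightarrow{\ e_G^\vee\otimes e_{G'}^\vee\ }R.
\]
By duality and vanishing, $C(G)^\vee$ and $C(G')^\vee$ are the modules
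$I(G)$ and $I(G')$, placed in degree $0$. Taking $H^0$, we find that the
inclusion $I(G'')\subseteq R$ factors through the multiplication map
$I(G)\otimes_RI(G')\to R$. Thus $I(G'')\subseteq I(G)I(G')$.

For the inequality, return to the original $X$ and write
$\varphi=\frac1n\log|\fa|$. The ideal $\fa$ is admissible for $n\varphi$,
with $\theta=0$. So $\fa\subseteq\cJ(n\varphi)\subseteq\cJ(\varphi)^n$,
which gives $n\varphi\le n\log|\cJ(\varphi)|$.
\end{proof}

\subsection{General qpsh functions}

\begin{lem}\label{lem:limit}
Let $\varphi$ be a qpsh function.
\begin{enumerate}
\item If $\varphi_m\to\varphi$, then $\cJ(\varphi)\subseteq\cJ(\varphi_m)$
for $m\gg0$.
\item There are rational ideal functions $\varphi_m\to\varphi$ with
$\cJ(\varphi_m)\subseteq\cJ(\varphi)$. In particular, $\cJ(\varphi)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\log|\fq|\le\varphi+\theta A$, then $\fq$ is admissible for
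$\varphi_m$ as soon as $\|\varphi-\varphi_m\|<1-\theta$.

(2) For $m\ge2$, choose a rational ideal function $\chi_m$ with
$\|\chi_m-\varphi\|<\frac1m$, and put $\varphi_m=(1-\frac1m)^{-1}\chi_m$.
Then $\varphi_m\to\varphi$. The ideal $\fb=\cJ(\varphi_m)$ is nonzero by
Lemma \ref{lem:classical}, and since $\log|\fb|\le0$ we have
\[
\log|\fb|\le(1-\tfrac1m)\log|\fb|\le\chi_m+(1-\tfrac1m)A
\le\varphi+\bigl(\|\chi_m-\varphi\|+1-\tfrac1m\bigr)A.
\]
The last coefficient is less than $1$, so $\fb$ is admissible for $\varphi$.
\end{proof}

\begin{prop}\label{prop:qpsh}
Both assertions in \eqref{eq:main} hold for all qpsh functions $\varphi$ and
$\psi$.
\end{prop}

\begin{proof}
Take $\varphi_m\to\varphi$ and $\psi_m\to\psi$ as in Lemma
\ref{lem:limit}(2). For $m\gg0$, Lemma \ref{lem:limit}(1) and Proposition
\ref{prop:ideal} give
\[
\cJ(\varphi+\psi)\subseteq\cJ(\varphi_m+\psi_m)
\subseteq\cJ(\varphi_m)\cJ(\psi_m)\subseteq\cJ(\varphi)\cJ(\psi).
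\]
Moreover $\varphi_m\le\log|\cJ(\varphi_m)|\le\log|\cJ(\varphi)|$, and we let
$m\to\infty$.
\end{proof}

A family $\fb_\bullet=(\fb_t)_{t>0}$ of nonzero ideals is \emph{subadditive}
if $\fb_{s+t}\subseteq\fb_s\fb_t$ for all $s,t>0$. Put
$\log|\fb_\bullet|=\inf_t\frac1t\log|\fb_t|$. The family has
\emph{controlled growth} if $\frac1t\log|\fb_t|<\log|\fb_\bullet|+\frac1tA$
on $\V_X^*$ for all $t>0$ \cite{JM,Hu}. We can now prove Theorem
\ref{thm:A}, together with the further characterizations in
\cite[Theorem 4.24]{Hu}.

\begin{thm}\label{thm:approx}
For a bounded homogeneous function $\varphi$, the following are equivalent.
\begin{enumerate}
\item $\varphi$ is qpsh.
\item $\varphi$ is the limit of a decreasing sequence $c_k\log|\fb_k|$ with
$c_k>0$.
\item $\varphi=\log|\fb_\bullet|$ for a subadditive family $\fb_\bullet$ of
controlled growth.
\item $\cJ(t\varphi)\ne0$ for all $t>0$, and
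$\varphi=\inf_t\frac1t\log|\cJ(t\varphi)|$.
\end{enumerate}
In this case one can take $\fb_t=\cJ(t\varphi)$ in \textup{(3)}. The
functions $\varphi_t=\frac1t\log|\cJ(t\varphi)|$ satisfy
\begin{equation}\label{eq:sandwich}
\varphi\le\varphi_{nt}\le\varphi_t<\varphi+\tfrac1tA\quad\text{on }\V_X^*
\end{equation}
for all real $t>0$ and integers $n\ge1$. In particular,
$\|\varphi_t-\varphi\|\le\frac1t$.
\end{thm}

\begin{proof}
Assume (1). The ideals $\cJ(t\varphi)$ are nonzero by Lemma
\ref{lem:limit}(2), and subadditive by Proposition \ref{prop:qpsh}. The
first inequality in \eqref{eq:sandwich} is the inequality of that
proposition for $nt\varphi$. The second follows from
$\cJ(nt\varphi)\subseteq\cJ(t\varphi)^n$, and the third from the
admissibility of $\cJ(t\varphi)$. Now \eqref{eq:sandwich} gives (3) and (4),
and it gives (2) with the sequence $\varphi_{2^k}$.

Conversely, (2) implies (1) by definition. Under (3), or under (4) with
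$\fb_t=\cJ(t\varphi)$, we have
$\varphi\le\frac1t\log|\fb_t|\le\varphi+\frac1tA$, so again $\varphi$ is a
limit of ideal functions.
\end{proof}

\begin{rem}
The monotonicity of $\frac1k\log|\cJ(k\varphi)|$ in \cite[Theorem 1.1]{Hu}
has to be read along divisibility, as it is in \cite[Remark 4.25]{Hu}. For
$\varphi=\frac12\log|x|$ on the affine line we have
$\cJ(k\varphi)=(x^{\lfloor k/2\rfloor})$, so
$\varphi_3(\ord_0)>\varphi_2(\ord_0)$.
\end{rem}

\section{Computing norms}

The next theorem contains Theorem \ref{thm:B}. It also applies to
differences of qpsh functions, and its proof uses nothing from Section 4.

\begin{thm}\label{thm:norm}
Let $\varphi$ be a limit of real linear combinations of functions
$\log|\fa|$, and let $\fq$ be a nonzero ideal. Then some $v\in\V_X^*$
satisfies
\[
\|\varphi\|_\fq=\frac{|\varphi(v)|}{A(v)+v(\fq)}.
\]
\end{thm}

\begin{proof}
Consider the set
\[
B=\{v\in\Val_X\mid A(v)+v(\fq)\le1\},
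\]
which contains the trivial valuation. By Lemmas \ref{lem:closed} and
\ref{lem:A}, it is a closed subset of $\prod_{f\in K^*}[-C_f,C_f]$. Hence it
is compact.

Since $A\le1$ on $B$, convergence in norm implies uniform convergence on
$B$. The functions $\log|\fa|$ are continuous, so $\varphi$ is continuous on
$B$, and $|\varphi|$ attains its maximum on $B$ at some $v$. By homogeneity
this maximum equals $\|\varphi\|_\fq$.

If the maximum is zero, then $\varphi=0$ and any divisorial valuation will
do. Otherwise $v$ is nontrivial, because $\varphi(0)=0$, and
\[
\|\varphi\|_\fq=|\varphi(v)|\le\frac{|\varphi(v)|}{A(v)+v(\fq)}
\le\|\varphi\|_\fq.\qedhere
\]
\end{proof}

As in \cite[Corollary 5.8]{Hu}, the constant $\theta$ can now be removed
from the definition of the multiplier ideal.

\begin{cor}
Let $\varphi$ be qpsh. A nonzero ideal $\fq$ lies in $\cJ(\varphi)$ if and
only if $v(\fq)+A(v)+\varphi(v)>0$ for all $v\in\V_X^*$.
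\end{cor}

\begin{proof}
The condition is necessary by the definition of $\cJ(\varphi)$. If it holds,
then $\theta=\|\varphi\|_\fq<1$ by Theorem \ref{thm:norm}, since
$\varphi\le0$. Thus $-\varphi(v)\le\theta A(v)+v(\fq)$ for all $v\in\V_X$,
and $\fq$ is admissible.
\end{proof}

\begin{rem}
The longer arguments of \cite{JM} and \cite{Hu} also locate the centre of a
computing valuation. This is not part of Theorem \ref{thm:B}, and we do not
address it. Nor do we address the deeper question of whether computing
valuations are quasi-monomial; for graded sequences, see \cite{Xu} and the
recent preprint \cite{BGM}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BGM}
S.~Bao, Q.~Guan, Z.~Mi, X.~Sun, Z.~Yuan and X.~Zhou,
\emph{Zhou valuations, asymptotic jumping numbers and quasi-monomiality},
arXiv:2612.49227.

\bibitem{Blum}
H.~Blum,
\emph{Existence of valuations with smallest normalized volume},
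Compos. Math. \textbf{154} (2018), 820--849.

\bibitem{BFJ}
S.~Boucksom, C.~Favre and M.~Jonsson,
\emph{Valuations and plurisubharmonic singularities},
Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 449--494.

\bibitem{Dem}
J.-P.~Demailly,
\emph{Regularization of closed positive currents and intersection theory},
J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem{DEL}
J.-P.~Demailly, L.~Ein and R.~Lazarsfeld,
\emph{A subadditivity property of multiplier ideals},
Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem{Har}
R.~Hartshorne,
\emph{Residues and duality},
Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem{Hu}
Z.~Hu,
\emph{Valuative multiplier ideals},
arXiv:1406.1060.

\bibitem{IMSW}
S.~B.~Iyengar, L.~Ma, K.~Schwede and M.~E.~Walker,
\emph{Maximal Cohen--Macaulay complexes and their uses: a partial survey},
arXiv:2106.08173.

\bibitem{JM}
M.~Jonsson and M.~Musta\c{t}\u{a},
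\emph{Valuations and asymptotic invariants for sequences of ideals},
Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem{JM2}
M.~Jonsson and M.~Musta\c{t}\u{a},
\emph{An algebraic approach to the openness conjecture of Demailly and
Koll\'ar},
J. Inst. Math. Jussieu \textbf{13} (2014), 119--144.

\bibitem{Laz}
R.~Lazarsfeld,
\emph{Positivity in algebraic geometry II},
Springer, 2004.

\bibitem{Mur}
T.~Murayama,
\emph{Relative vanishing theorems for $\mathbf Q$-schemes},
Algebr. Geom. \textbf{12} (2025); arXiv:2101.10397.

\bibitem{RS}
S.~Rodr\'{\i}guez-Villalobos and K.~Schwede,
\emph{Thresholds of singularities in characteristic zero},
arXiv:2608.30290.

\bibitem{Tem}
M.~Temkin,
\emph{Functorial desingularization over $\mathbf Q$: boundaries and the
embedded case},
Israel J. Math. \textbf{224} (2018), 455--504.

\bibitem{Xu}
C.~Xu,
\emph{A minimizing valuation is quasi-monomial},
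Ann. of Math. (2) \textbf{191} (2020), 1003--1030.

\end{thebibliography}

\end{document}
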